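\documentclass[oneside,11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,mathrsfs,fullpage}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Isog}{p\textrm{-}\mathscr{I}sog}
\newcommand{\I}{\mathcal{I}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\Fr}{\mathrm{Fr}}
\newcommand{\one}{\overset{1}{\subset}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\trdeg}{trdeg}
\DeclareMathOperator{\spe}{sp}

\begin{document}

\title{A short proof of the congruence relation for $GU(n-1,1)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Koskivirta's congruence relation for the Shimura
varieties of $GU(n-1,1)$, with $n$ odd and $p$ inert, as an identity of cycles
on the space of $p$-isogenies. At the generic point of a non-ordinary
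component, composition with Frobenius differs from multiplication by $p$ by a
field automorphism. This gives the supports and the multiplicities at the same
time. The automorphism is constructed from Dieudonn\'e modules over fields and
Lang's theorem. Rapoport--Zink spaces and the geometry of the supersingular
locus are not needed.
\end{abstract}
\maketitle

\section*{Introduction}

Let $Sh_K$ be a Shimura variety with good reduction at a prime above $p$.
Blasius and Rogawski \cite{BR} attach to it a polynomial $H_p$ over the
spherical Hecke algebra at $p$. Generalizing the Eichler--Shimura relation,
they conjectured that $H_p$ annihilates Frobenius on $\ell$-adic cohomology.
In the PEL case there is a finer version, which goes back to Faltings and Chai
\cite{FC}. Hecke operators and Frobenius both define cycles on the special
fibre of the moduli space $\Isog$ of $p$-isogenies, and one asks for the
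identity $H_p(F)=0$ between these cycles. Wedhorn \cite{W2} obtained it for
groups split at $p$. For general PEL data, Moonen \cite{M} proved that it holds
over the $\mu$-ordinary locus.

\medskip

For $GU(n-1,1)$ at an inert prime, the case of even $n$ is due to B\"ultel and
Wedhorn \cite{BW}. When $n$ is odd, the special fibre of $\Isog$ has
supersingular components, about which the ordinary relation says nothing. This
case was settled by Koskivirta \cite{K}, and the purpose of this article is to
give a simpler proof of his theorem.

\begin{thm}[Koskivirta]\label{main}
Let $n\geq3$ be odd, let $p>2$ be an inert prime of good reduction, and let
$\kappa=\mathbb{F}_{p^2}$. The Frobenius cycle $F$ is central in
$\Q[\Isog\times\kappa]$, and $H_p(F)=0$ in this ring.
\end{thm}

Let $s$ be the source map of $\Isog$, and let $\langle p\rangle$ be the cycle of
multiplication by $p$. We call an integral closed subscheme
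$C\subset\Isog\times\kappa$ of dimension $n-1$ \emph{vertical} if
$\dim s(C)<n-1$. We keep the reduction step of \cite{K}. Since
$p^{n-1}\langle p\rangle$ is a root of $H_p$, the relation follows from Moonen's
theorem and the next statement, which is where the difficulty lies.

\begin{thm}\label{vertical}
If $C$ is vertical, then $C\cdot F=p^{n-1}\,C\cdot\langle p\rangle$.
\end{thm}

In \cite{K}, the components in question are shown to be supersingular by means
of \cite{BW}. They are then identified with products of two components of the
supersingular locus. This takes Rapoport--Zink uniformization, the structure
theory of Vollaard and Wedhorn \cite{V,VW}, an embedding theorem proved with
integral quadratic forms, and a change of level. Li \cite{Li} adapted the
strategy to GSpin groups. Lee \cite{Lee} proves the identity of cycles for a
class of Hodge type data which includes ours, using the cohomology of
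Rapoport--Zink spaces and the work of Xiao and Zhu \cite{XZ}. The cohomological
form of the conjecture is now known in much greater generality through $p$-adic
shtukas and Igusa stacks \cite{Wu,DHKZ,vdH}.

\medskip

We work only at the generic point $f$ of $C$, viewed over an algebraic closure
$\Omega$ of the function field. We construct an automorphism $g$ of $\Omega$ such
that
\[
\text{Frobenius}\circ f=p\cdot g(f).
\]
It is a partial Frobenius: it fixes the source of $f$, and raises the remaining
$\frac{n-1}{2}$ parameters to the power $p^2$. Its existence shows that the two
cycles of theorem \ref{vertical} have the same support, and its degree is the
factor $p^{n-1}$.

The lattices which we use to construct $g$ are those of Vollaard
\cite[\S\S1--2]{V}. We need only a few of their properties, and we prove these
directly. Theorem \ref{vertical} thus rests on classical Dieudonn\'e theory and
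Lang's theorem. To deduce theorem \ref{main} we quote, as \cite{K} does, the
ordinary relation and the density of the ordinary locus. For the centrality
assertion alone we also quote a lower bound for dimensions from \cite{BW}.
These three results are stated in section \ref{cycles}.

\medskip

Section 1 exhibits the root of $H_p$. Sections 2 and 3 recall the moduli spaces
and translate isogenies into lattices. In section 4 we bound the field of
definition of an isogeny. Both theorems are proved in section 5.

\section*{Notations}

\begin{enumerate}
\item The integer $n\geq 3$ is odd, $d=n-1$ and $m=d/2$. The prime $p>2$ is inert
in an imaginary quadratic field $E$. We put $q=p^2$ and
$\kappa=\mathcal{O}_E/p$.
\item The group $G$ is the similitude group of a hermitian $E$-space of
signature $(n-1,1)$ which has a self-dual lattice at $p$. We fix such a lattice,
with stabilizer $K_p\subset G(\Q_p)$. We put $K=K_pK^p$ with $K^p$ sufficiently
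small.
\item Fields of characteristic $p$ are extensions of $\kappa$, and
$k\subset k'\subset\Omega$ always denote algebraically closed ones. The
Frobenius of the Witt ring $W(\Omega)$ is $\sigma$.
\item If $Z$ is a $\kappa$-scheme, $\Fr:Z\to Z$ is its $q$-Frobenius. For
$z\in Z(\Omega)$, we write $\kappa(z)\subset\Omega$ for the image of the residue
field, and $k(z)$ for its compositum with $k$.
\item The notation $D'\one D$ means that $D'\subset D$ and $D/D'$ has length one.
\end{enumerate}

\section{Hecke polynomial}

Let $\mathcal{H}$ be the Hecke algebra of $(G(\Q_p),K_p)$ over $\Q$. Let
$\mathcal{H}_0$ be the subalgebra of functions supported on endomorphisms of the
fixed lattice. The dual group of $G$ is $GL_n\times\mathbb{G}_m$. On its diagonal
torus, Frobenius sends $\gamma=(x_1,\dots,x_n;x_0)$ to
$\gamma'=(x_n^{-1},\dots,x_1^{-1};x_0x_1\cdots x_n)$. The Shimura datum gives the
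representation $\rho(A,x_0)=x_0\det(A)\,{}^tA^{-1}$. By definition, the Satake
transform of $H_p(t)$ is
\[
\det\bigl(t-p^{d}\rho(\gamma\gamma')\bigr)
=\prod_{i=1}^n\Bigl(t-p^{d}z\,\frac{x_{n+1-i}}{x_i}\Bigr),
\qquad z=x_0^2x_1\cdots x_n .
\]
One has $H_p\in\mathcal{H}_0[t]$, see \cite[\S2]{W2}. The character $z$ is dual to
the central cocharacter $a\mapsto a\cdot\mathrm{id}$ of $G$, so it is the Satake
transform of $1_{pK_p}$. As observed in \cite{K}, the factor with $i=m+1$ is
$t-p^dz$. Hence
\begin{equation}\label{root}
H_p(p^{d}\,1_{pK_p})=0 .
\end{equation}

\section{The Shimura variety}

\subsection{The moduli problem}

Let $Sh_K$ be Kottwitz's moduli scheme over $\mathcal{O}_{E_p}$ \cite{Kot}. Its
points are abelian schemes $A$ of dimension $n$, up to prime-to-$p$ isogeny,
with an $\mathcal{O}_E$-action of signature $(n-1,1)$, a compatible prime-to-$p$
polarization $\lambda$ up to a scalar, and a $K^p$-level structure. The special
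fibre $S=Sh_K\times\kappa$ is smooth of pure dimension $d$. Multiplying the level
structure by $p$ defines an automorphism $x\mapsto\langle p\rangle x$ of $S$.

\subsection{Dieudonn\'e modules}\label{dieu}

Fix $x\in S(k)$, and let $M$ be the \emph{contravariant} Dieudonn\'e module of
its abelian variety, with Frobenius $\Phi$. The polarization gives a perfect
alternating form with
$\langle\Phi u,\Phi v\rangle=p\langle u,v\rangle^\sigma$. The action of
$\mathcal{O}_E$ gives a decomposition $M=M_0\oplus M_1$ into isotropic summands
of rank $n$, for which $\Phi$ has degree one. By the signature condition, we can
number the two embeddings of $E$ once and for all so that $\Phi M_1\one M_0$.
Put
\[
N=M_0[1/p],\qquad N_\Omega=N\otimes_{W(k)}W(\Omega),\qquad \tau=p^{-1}\Phi^2 .
\]
The group $\Aut(\Omega/k)$ acts on $N_\Omega$ through the second factor. A
$W(\Omega)$-submodule of $N_\Omega$ is \emph{defined over $k'$} if it is generated
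by elements of $N_{k'}$. By flatness, this property is stable under finite
intersections.

The Dieudonn\'e--Manin theorem gives a $\tau$-stable decomposition
$N=N^-\oplus N^0\oplus N^+$, where $\tau^{\pm1}$ is topologically nilpotent on
$N^\pm$ and $N^0$ has a basis of $\tau$-fixed vectors. In particular, all
$\tau$-fixed vectors of $N_\Omega$ lie in $N$. By Dieudonn\'e's theorem on
unit-root crystals,
\begin{equation}\label{fixed}
\begin{gathered}
\text{a finitely generated submodule $D\subset N_\Omega$ with $\tau D=D$}\\
\text{has a basis of $\tau$-fixed vectors, and so is defined over $k$.}
\end{gathered}
\end{equation}

Choose $\delta\in W(\kappa)^\times$ with $\delta^\sigma=-\delta$. Given an integer
$c$, define a form on $N_\Omega$, and the dual of a lattice $D$, by
\[
\{u,v\}=\delta\,p^{-c-1}\langle u,\Phi v\rangle,\qquad
D^*=\{u\in N_\Omega:\{u,D\}\subset W(\Omega)\}.
\]
Then $\{\tau v,u\}=\{u,v\}^\sigma$, so $D^{**}=\tau D$ and
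$(\tau D)^*=\tau(D^*)$. We say that a lattice $L$ is \emph{special} if
$L^*\one L$ for some $c$. This $c$ is unique, and it is the one we use whenever
$L$ is given. Dualizing the inclusion, we see that a special lattice satisfies
\begin{equation}\label{special}
L^*\one L\qquad\text{and}\qquad L^*\one\tau L .
\end{equation}

\section{Moduli space of $p$-isogenies}

\subsection{The moduli problem}

The scheme $\Isog$ classifies isogenies $f:A\to A'$ between points of $Sh_K$
which respect the actions and the level structures, and satisfy
$f^\vee\lambda'f=p^c\lambda$ for some $c\geq0$. The multiplicator $c$ is locally
constant, and for fixed $c$ the source and target maps $s,t$ are proper
\cite[\S4.2]{M}. Write $\I=\Isog\times\kappa$.

Composing $f$ with the relative Frobenius $A'\to A'^{(q)}$, or with
multiplication by $p$, defines morphisms $c_F,c_p:\I\to\I$. They preserve the
source, so they are proper. On targets we have
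\begin{equation}\label{target}
t(c_Ff)=\Fr(t(f)),\qquad t(c_pf)=\langle p\rangle t(f).
\end{equation}

\subsection{Isogenies and lattices}

Let $x$ be as in \ref{dieu}, and let $f:A_\Omega\to A'$ be a point of
$s^{-1}(x)(\Omega)$. It identifies the Dieudonn\'e module of $A'$ with a lattice
$M'=M'_0\oplus M'_1$ in $M_\Omega$. We put $L(f)=M'_0$. This construction commutes
with extension of $\Omega$ and with $\Aut(\Omega/k)$. Since $c_F$ and $c_p$ replace
$M'$ by $\Phi^2M'$ and $pM'$, we have
\begin{equation}\label{translate}
L(c_Ff)=p\,\tau L(f),\qquad L(c_pf)=p\,L(f).
\end{equation}

\begin{lem}[compare {\cite[\S1]{V}}]\label{dict}
The lattice $L(f)$ is special and determines $f$. If it is defined over $k'$,
then so is $f$. For every special lattice $L$ and all large $e$, the lattice
$p^eL$ is of the form $L(f)$.
\end{lem}

\begin{proof}
The point $f$ is determined by its kernel, hence by $M'$. By Dieudonn\'e theory,
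a graded lattice $M'\subset M_\Omega$ comes from a point of multiplicator $c$
exactly when
\[
p^{-c}\langle\,,\rangle\text{ is perfect on }M',\qquad
\Phi M'_1\one M'_0,\qquad pM'\subset\Phi M'\subset M' .
\]
Put $L=M_0'$. As $\{\Phi u,v\}=\delta p^{-c}\langle u,v\rangle^\sigma$, the first
condition says that $\Phi M'_1=L^*$. The second then says that $L$ is special.
The third becomes $pL\subset L^*\subset L$ and $pL^*\subset p\tau L\subset L^*$,
which follows from \eqref{special}. So $f\mapsto L(f)$ is a bijection onto the
set of special lattices with $L\oplus\Phi^{-1}L^*\subset M_\Omega$. The same
description holds over $k'$, which gives the second assertion. For the last one,
replacing $(L,c)$ by $(p^eL,c+2e)$ multiplies $L\oplus\Phi^{-1}L^*$ by $p^e$.
\end{proof}

By the lemma and \eqref{translate}, $c_F$ and $c_p$ are injective on geometric
points. They are therefore finite.

\subsection{The $\Q$-algebra of cycles}\label{cycles}

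Cycles have rational coefficients. The product $C_1\cdot C_2$ of two integral
closed subschemes of $\I$ is the push-forward of the cycle
$[C_1\times_{t,s}C_2]$ under composition of isogenies. The algebra
$\Q[\I]=\Q[\Isog\times\kappa]$ is generated by the irreducible components. The
$d$-cycles $F$ and $\langle p\rangle$ are the images of the sections of $s$ given
by $A\to A^{(q)}$ and by multiplication by $p$. So for every cycle $Z$,
\[
Z\cdot F^i=(c_{F*})^iZ,\qquad Z\cdot\langle p\rangle^i=(c_{p*})^iZ .
\]

In characteristic zero, the map induced by an isogeny on $p$-adic Tate modules
defines a double coset of $K_p$, its type. Let $h$ be the linear map on
$\mathcal{H}_0$ which sends a double coset to the sum of the components of
$\Isog\times E_p$ of that type. Let $\spe$ denote specialization of cycles. Then
$\spe h(T)$ is a $d$-cycle on $\I$ for every $T\in\mathcal{H}_0$. If
$H_p=\sum T_it^i$, the cycle in theorem \ref{main} is
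\[
H_p(F)=\sum_i\spe h(T_i)\cdot F^i .
\]
The morphism $c_p$ is defined over $\mathcal{O}_{E_p}$, and it identifies the
isogenies of type $K_p\gamma K_p$ with those of type $pK_p\gamma K_p$.
Specialization commutes with proper push-forward \cite[\S20.3]{F}, so
\begin{equation}\label{centre}
\spe h(T\cdot1_{pK_p})=\spe h(T)\cdot\langle p\rangle .
\end{equation}

We will use the following published results, and only in section \ref{end}.
\begin{itemize}
\item[(A)] The $\mu$-ordinary locus $S^{ord}$ is open and dense in $S$
(Wedhorn \cite{W1}).
\item[(B)] The restriction of the cycle $H_p(F)$ to $s^{-1}(S^{ord})$ is zero
(Moonen \cite[\S4.2]{M}).
\item[(C)] Every irreducible component of $\I$ has dimension at least $d$
(B\"ultel--Wedhorn \cite[(6.15)]{BW}, where $n$ may have either parity).
\end{itemize}

\section{The fibres of the source map}

\subsection{The chain of a special lattice}

Let $L\subset N_\Omega$ be special. Put
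\[
L_{-1}=\tau^{-1}L^*,\qquad L_i=L+\tau L+\dots+\tau^iL\quad(i\geq0).
\]
Let $r=r(L)$ be the least $i\geq0$ with $L_{i+1}=L_i$, or $\infty$ if there is
none. By \eqref{special}, $L_i/L_{i-1}$ is a quotient of
$\tau^iL/\tau^{i-1}L^*$, which has length one. Therefore
\begin{equation}\label{steps}
L_{i-1}\one L_i\qquad\text{for all integers }0\leq i\leq r .
\end{equation}
Again by \eqref{special}, $L$ and $\tau L$ have the same volume, so $\tau$
preserves the volume of every lattice.

The first proposition replaces the finiteness theorem \cite[(7.3)]{BW}. Its
proof is close in spirit to the Hodge--Newton decomposition of \cite{Katz}.

\begin{prop}\label{infinite}
If $r=\infty$, then $L$ is defined over $k$.
\end{prop}

\begin{proof}
The lattices $L_i$ and $\tau^{-i}L_i$ contain $L$ with colength $i$, and their
sum $\tau^{-i}L_{2i}$ contains it with colength $2i$. So their intersection is
$L$. Letting $i$ grow, we get
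\[
L=P\cap P',\qquad P=\sum_{i\geq0}\tau^iL,\qquad P'=\sum_{i\geq0}\tau^{-i}L .
\]
By \eqref{special}, $P/\tau P$ and $P'/\tau^{-1}P'$ have length at most one. We
show that $P$ is defined over $k$. The same argument with $\tau^{-1}$ applies to
$P'$.

If $v\in N^-_\Omega$, then $\tau^{-i}v\in L$ for large $i$, so $v\in P$. Hence
$P=N_\Omega^-\oplus Q$, where $Q$ is the projection of $P$ to
$N^0_\Omega\oplus N^+_\Omega$. The positive powers of $\tau$ are uniformly bounded
on this space, so $Q$ is a lattice, and $\tau Q\subset Q$. Fitting's lemma gives
$Q=Q^0\oplus Q^+$, with $\tau Q^0=Q^0$ and $Q^+$ a $\tau$-stable lattice in
$N^+_\Omega$. By \eqref{fixed}, $Q^0$ is defined over $k$.

Suppose that $N^+\neq0$, and take a nonzero $v\in N^+$. The lattices $\tau^jQ^+$,
$j\in\mathbb{Z}$, have union $N^+_\Omega$ and intersection $0$. After applying a
power of $\tau$ to $v$, we may thus assume that $v\in Q^+\setminus\tau Q^+$. As
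$Q^+/\tau Q^+$ has length at most one, $Q^+=W(\Omega)v+\tau Q^+$. Since
$\tau^iQ^+\subset pQ^+$ for large $i$, Nakayama's lemma shows that the vectors
$v,\tau v,\tau^2v,\ldots$ generate $Q^+$. They all lie in $N$.
\end{proof}

The second proposition is due to Vollaard \cite[\S2]{V}; see also \cite{RTW} for
the ramified analogue. We include a short proof.

\begin{prop}\label{finite}
If $r<\infty$, the lattice $\Lambda=L_r$ satisfies $\tau\Lambda=\Lambda$ and
\[
p\Lambda\subset\Lambda^*\subset L^*\subset L\subset\Lambda .
\]
The last three inclusions have colengths $r$, $1$, $r$. In particular
$r\leq m$.
\end{prop}

\begin{proof}
We have $\tau\Lambda\subset\Lambda$, with equality because the volumes agree. The
colengths follow from \eqref{steps} and duality.

Let $0\leq i<r$. Then $\tau L_{i-1}\one\tau L_i$, and $L_i$ contains the first of
these lattices but not the second. So $L_i\cap\tau L_i=\tau L_{i-1}$. Since
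$\tau\Lambda=\Lambda$, it follows that $p\Lambda\subset L_i$ implies
$p\Lambda\subset L_{i-1}$. Now $p\Lambda\subset L_{r-1}$ by \eqref{steps}, so
$p\Lambda\subset L_{-1}$ by descending induction. Applying powers of $\tau$, we
obtain $p\Lambda\subset\bigcap_{i=0}^r\tau^iL^*=\Lambda^*$. Finally,
$2r+1=\dim\Lambda/\Lambda^*\leq n$.
\end{proof}

\subsection{Isotropic subspaces}\label{iso}

Let $Y_r$ be the reduced $\kappa$-scheme of $r$-dimensional subspaces of
$(2r+1)$-space on which the form $(a,b)\mapsto\sum a_ib_i^p$ vanishes
identically. It has a $\kappa$-point, because a nondegenerate hermitian space of
dimension $2r+1$ over $\kappa$ has Witt index $r$.

Suppose that $r=r(L)$ is finite. By \eqref{fixed}, $\Lambda/\Lambda^*$ is the
scalar extension of the $\kappa$-space $\Lambda^{\tau=1}/(\Lambda^*)^{\tau=1}$. On
the latter, $p\{\,,\}$ modulo $p$ is a nondegenerate hermitian form. An
orthonormal basis identifies $\Lambda/\Lambda^*$ with $\Omega^{2r+1}$, with the
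form above. In this basis $\tau$ raises the coordinates to the $q$-th power, and
$\Aut(\Omega/k)$ acts on each coordinate. Since $L^*\subset L$, we obtain a point
\[
U=L^*/\Lambda^*\in Y_r(\Omega).
\]
Conversely, let $D\subset\Lambda$ be the preimage of any point of $Y_r(\Omega)$.
Then $L'=\tau^{-1}D^*$ has dual $D$ and contains $D$. Counting lengths shows that
$L'$ is special. If the point is $U$, then $L'=L$. Consequently:
\begin{itemize}
\item[(a)] if $U$ is defined over $k'$, then so is $L$;
\item[(b)] if $g\in\Aut(\Omega/k)$ and $gU=\Fr(U)$, then $gL=\tau L$;
\item[(c)] a $\kappa$-point of $Y_r$ gives a special lattice $L'$ with
$\tau L'=L'$.
\end{itemize}

The variety $Y_r$ is known to be irreducible \cite{V}. A weaker statement is
enough for us, and it follows from the usual Lang torsor argument of
Deligne--Lusztig theory.

\begin{lem}\label{lang}
Every irreducible component of $Y_r\times k$ has dimension $r$ and is stable
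under $\Fr\times\mathrm{id}_k$.
\end{lem}

\begin{proof}
Consider the Gram matrix map $\gamma\mapsto{}^t\gamma\,\gamma^{(p)}$ from
$GL_{2r+1}$ to itself. Up to transposition it is the Lang map of the unitary
group. By Lang's theorem \cite{La}, it is a finite \'etale torsor under the
finite unitary group $\Gamma\subset GL_{2r+1}(\kappa)$, acting on the left. Let $B$
be the set of invertible matrices whose upper left $r\times r$ block is zero. It
is open in a linear subspace of codimension $r^2$. So its preimage
$\widetilde{Y}$ is smooth of pure codimension $r^2$, and $\Gamma$ permutes the
components of $\widetilde{Y}\times k$ transitively.

The span of the first $r$ columns makes $GL_{2r+1}$ a Zariski locally trivial
bundle over the Grassmannian, with irreducible fibres. The preimage of $Y_r$ is
$\widetilde{Y}$. Thus the components of $Y_r\times k$ correspond to those of
$\widetilde{Y}\times k$, and have dimension $r(r+1)-r^2=r$. Moreover
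$\widetilde{Y}$ has a $\kappa$-point, so by transitivity each component of
$\widetilde{Y}\times k$ contains one. These components are disjoint, hence each
is stable under Frobenius.
\end{proof}

\subsection{Fields of definition}

\begin{prop}\label{bounds}
Let $f\in\I(\Omega)$ and $x=s(f)$. Let $k$ be the algebraic closure of $\kappa(x)$
in $\Omega$.
\begin{enumerate}
\item We have $\trdeg(k(f)/k)\leq m$.
\item Suppose that $k(f)\neq k$. Then $r(L(f))<\infty$, the point $f$ is defined
over the algebraic closure of $k(U)$, and $\trdeg(k/\kappa)\leq m$.
\end{enumerate}
In particular $\dim\I\leq d$.
\end{prop}

\begin{proof}
Let $r=r(L(f))$. If $r=\infty$, then $f$ is defined over $k$, by proposition
\ref{infinite} and lemma \ref{dict}. If $r<\infty$, then $f$ is defined over the
algebraic closure of $k(U)$, by (a) and lemma \ref{dict}. In that case
$\trdeg(k(U)/k)\leq\dim Y_r=r\leq m$. This proves (1) and the first two
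assertions of (2).

Still assuming $r<\infty$, we use (c), \eqref{fixed} and lemma \ref{dict} to find
a $p$-isogeny $f_0:x\to y$ over $k$ with $\tau L(f_0)=L(f_0)$. Then
$c_Ff_0=c_pf_0$ by \eqref{translate}, and $\Fr(y)=\langle p\rangle y$ by
\eqref{target}. So the finitely generated field $\kappa(y)$ satisfies
$\kappa(y)^q=\kappa(y)$, and is therefore finite. If $f_0$ has multiplicator $c$,
then $p^cf_0^{-1}$ is a $p$-isogeny $\langle p\rangle^{-c}y\to x$ whose source is
defined over a finite field. Applying (1) to it gives
$\trdeg(\kappa(x)/\kappa)\leq m$.

Finally, $\trdeg(\kappa(f)/\kappa)$ is at most $\dim S=d$ if $k(f)=k$, and at most
$2m=d$ otherwise.
\end{proof}

\section{Congruence relation}

\subsection{The degree of a field automorphism}

Suppose that $\Omega$ has finite transcendence degree over $\kappa$. Call a
subfield $\K\subset\Omega$ \emph{full} if it is finitely generated over $\kappa$
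and $\Omega$ is algebraic over it. For full subfields $\K_1,\K_2$, put
\[
(\K_1:\K_2)=[\K_3:\K_2]\,/\,[\K_3:\K_1],
\]
where $\K_3$ is a full subfield containing both. By the tower law, this does not
depend on $\K_3$.

\begin{lem}\label{degree}
For $g\in\Aut(\Omega/\kappa)$, the number $\deg g=(\K:g\K)$ is the same for all
full subfields $\K$.
\end{lem}

\begin{proof}
We have $(\K_1:g\K_1)=(\K_1:\K_2)(\K_2:g\K_2)(g\K_2:g\K_1)$, and the two outer
factors are inverse to each other.
\end{proof}

\subsection{The Frobenius action}

\begin{proof}[Proof of theorem \ref{vertical}]
Let $\Omega$ be an algebraic closure of the function field of $C$, and let
$f\in C(\Omega)$ be the generic point. Define $x$ and $k$ as in proposition
\ref{bounds}. As $C$ is vertical, $k(f)\neq k$. The proposition then provides a
point $U\in Y_r(\Omega)$ such that $\Omega$ is algebraic over $k(U)$. It also
shows that $\trdeg(\Omega/k)$ and $\trdeg(k/\kappa)$ are at most $m$. Their sum is
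$\dim C=2m$, so
\[
\trdeg(k(U)/k)=m .
\]
Since $r\leq m$, it follows that $U$ lies over the generic point of a component
$Y$ of $Y_r\times k$. By lemma \ref{lang}, $\Fr(U)$ is also a point of $Y$. It too
is generic, because $k(U)$ is algebraic over $k(\Fr(U))$. We thus have two
$k$-embeddings $k(Y)\to\Omega$, each of which makes $\Omega$ an algebraic closure
of $k(Y)$. Hence there is $g\in\Aut(\Omega/k)$ with $gU=\Fr(U)$. By (b) of
\ref{iso}, $gL(f)=\tau L(f)$. Lemma \ref{dict} and \eqref{translate} now give
\begin{equation}\label{key}
c_Ff=g(c_pf)\qquad\text{in }\I(\Omega).
\end{equation}

To compute $\deg g$, choose a transcendence basis $u_1,\dots,u_m$ of $\Omega/k$
among the ratios of the Pl\"ucker coordinates of $U$. The automorphism $g$ fixes
$\kappa(x)$ and sends $u_i$ to $u_i^q$. Using the full subfield
$\kappa(x)(u_1,\dots,u_m)$, we find
\[
\deg g=q^m=p^{n-1}.
\]

By \eqref{key}, $c_Ff$ and $c_pf$ lie over the same point of $\I$. Let $X$ be its
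closure. The subfield $\K=\kappa(c_pf)$ is full because $c_p$ is finite, and
$\kappa(c_Ff)=g\K$. By the definition of push-forward,
\[
C\cdot F=[\kappa(f):g\K]\,X,\qquad C\cdot\langle p\rangle=[\kappa(f):\K]\,X .
\]
The ratio of the two multiplicities is $(\K:g\K)$, which equals $p^{n-1}$ by
lemma \ref{degree}.
\end{proof}

As in \cite{K}, centrality comes from the functoriality of Frobenius.

\begin{prop}\label{commute}
The cycle $F$ commutes with every $d$-cycle on $\I$.
\end{prop}

\begin{proof}
Let $C\subset\I$ be closed and integral of dimension $d$, and put
$C'=F\times_{t,s}C=S\times_{\Fr,s}C$. As $S$ is smooth, the projection
$\pi:C'\to C$ is a homeomorphism, finite and flat of degree $q^d$. Let
$\beta=(s,\Fr):C\to C'$. The composite $\pi\beta$ is the Frobenius of $C$, which
also has degree $q^d$. So $\beta_*[C]$ and $[C']$ have the same irreducible
support and the same image under $\pi_*$, and they are equal. Relative Frobenius
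is functorial, so $\beta$ followed by composition of isogenies is $c_F$.
Therefore $F\cdot C=c_{F*}[C]=C\cdot F$.
\end{proof}

\subsection{Main theorem}\label{end}

\begin{proof}[Proof of theorem \ref{main}]
For a $d$-cycle $Z$ on $\I$, let $Z^v$ be the sum of its vertical terms. This
operation commutes with $c_{F*}$ and $c_{p*}$, since $c_F$ and $c_p$ are finite
and preserve the source. By (A), a non-vertical term meets $s^{-1}(S^{ord})$. So
(B) gives $H_p(F)=H_p(F)^v$. Put $a_i=\spe h(T_i)$. Using successively theorem
\ref{vertical}, \eqref{centre} and \eqref{root}, we obtain
\[
H_p(F)=\sum_i a_i^v\cdot F^i
=\sum_i p^{di}\,a_i^v\cdot\langle p\rangle^i
=\Bigl(\spe h\bigl(H_p(p^d\,1_{pK_p})\bigr)\Bigr)^v=0 .
\]

For centrality, it suffices by proposition \ref{commute} to see that $\Q[\I]$
consists of $d$-cycles. The components of $\I$ have dimension $d$, by (C) and
proposition \ref{bounds}. If $C_1$ and $C_2$ are integral of dimension $d$, then
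every component of $C_1\times_{t,s}C_2$ has dimension at least $d$, because $S$
is smooth of dimension $d$. Those of larger dimension push forward to zero, as
$\dim\I\leq d$. So $C_1\cdot C_2$ is again a $d$-cycle.
\end{proof}

\begin{rem}
A supersingular component of $\I$ has dimension $d$, and it is vertical by (A).
So theorem \ref{vertical} contains the corresponding theorem of \cite{K}. Its
proof applies equally to subschemes of $\Isog\times\overline{\kappa}$, with
$\overline{\kappa}$ as the ground field.
\end{rem}

\end{document}
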